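# Griffiths groups of products and Hilbert schemes of K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the rational Griffiths group can be infinite-dimensional for a product of three K3 surfaces, and for the Hilbert scheme of $n\ge 9$ points on a K3 surface. All intermediate Jacobians of these varieties vanish. The cycles are exterior products, and they are detected by a second infinitesimal invariant.

## Introduction

Let $X$ be a smooth complex projective variety. All Chow groups will have rational coefficients. The Griffiths group
$$\operatorname{Griff}^p(X):=\mathrm{CH}^p(X)_{\rm hom}/\mathrm{CH}^p(X)_{\rm alg}\tag{0.1}$$
can be nonzero [12], and even infinite-dimensional [6]. The latter happens for very general abelian threefolds [2], [15] and for very general non-rigid Calabi–Yau threefolds [20]. These results use the Abel–Jacobi map. Nori [16] found nonzero classes which this map does not see, and infinite-dimensional spaces of such classes were obtained on complete intersections in a cubic sevenfold [1] and on abelian fivefolds [10].

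We consider (0.1) for products of K3 surfaces, and for the hyperkähler manifolds $S^{[n]}$, the Hilbert schemes of points on a K3 surface $S$. These varieties have no odd cohomology, so their Abel–Jacobi maps are zero. As far as I know, it was open whether homological and algebraic equivalence can differ on any of them. We prove

**Theorem 1.** *Let $S_0$ be the Kummer surface of a product of two elliptic curves. Let $S$ be a very general polarized K3 surface of any degree, or more generally a very general K3 surface polarized by a lattice of rank at most $16$. Then $\operatorname{Griff}^4(S\times S\times S_0)$ is infinite-dimensional.*

This is a special case of Theorem (3.3) below. For some K3 surfaces the factor $S_0$ can be replaced by a power of $S$. Fix $r\ge5$ and integers $1\le m_1,\dots,m_r\le5$ with sum $12$ and greatest common divisor $1$.

**Theorem 2.** *Let $S$ be the elliptic K3 surface*
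$$y^2=x^3+\prod_{j=1}^r(s-a_j)^{m_j}$$
*with $a_1,\dots,a_r$ very general. Then $\operatorname{Griff}^{r+1}(S^r)$ is infinite-dimensional, and so is $\bigoplus_p\operatorname{Griff}^p(S^{[n]})$ for every $n\ge3+\binom{r-1}2$.*

*Moreover, in each moduli space of polarized K3 surfaces, those $S$ for which $\bigoplus_p\operatorname{Griff}^p(S^{[n]})$ is infinite-dimensional for all $n\ge9$ are dense in the classical topology.*

Some transcendence hypothesis should be necessary, since the Bloch–Beilinson conjecture predicts that these groups vanish for K3 surfaces defined over $\overline{\mathbf Q}$. We do not settle the case of $S^{[n]}$ with $S$ very general of Picard number one; see Remarks (4.4).

Our starting cycles are graphs of maps from an elliptic curve $E$ to $S$. The Griffiths group of $S\times E$ for a general quartic $S$ appears in [11], and graphs in the product of a curve and a surface are studied in [14]. The difficulty is to show that products of two such cycles survive modulo algebraic equivalence. We use Voisin's infinitesimal invariant [22], which goes back to arguments in [16] and [10], and evaluate it along the projective planes contained in the period quadric. There it becomes the mixed discriminant of two Hessians. The use of Hecke translates to get infinitely many cycles is due to Bardelli [2] and Nori [15].

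Section 1 gives a criterion for non-triviality modulo algebraic equivalence. Section 2 constructs the cycles on $S\times E$. Theorems 1 and 2 are proved in Sections 3 and 4.

## 1. Infinitesimal invariants

**1.1. Families of cycles.** Let $B$ be a smooth connected algebraic variety, and $U\subset B$ a connected open set in the classical topology. A *family* of varieties or cycles over $U$ will mean an algebraic family over a variety $B'$ étale over $B$, restricted along a holomorphic section $U\to B'$.

Cycles, and algebraic equivalences between cycles, are parametrized by countably many varieties over $B$. This gives the usual *spreading principle*: if such data exist for all $t$ in a non-meagre subset of $U$, then they exist in a family over a nonempty open subset of $U$.

Let $\mathcal X\to U$ be a smooth projective family of relative dimension $d$. Fix $t\in U$, and set $X=X_t$, $\Omega^s=\bigwedge^sT_t^*U$. For $u\in T_tU$, the Gauss–Manin connection induces
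$$\theta_u:H^{a,b}(X)\to H^{a-1,b+1}(X).$$
These operators commute, act as derivations on products, and are skew-adjoint for the Poincaré pairing $\langle\,,\rangle$.

A family $Z$ of cycles of codimension $p$ has a class $[Z]\in H^p(X,\Omega^p_{\mathcal X}|_X)$. The sheaf $\Omega^p_{\mathcal X}|_X$ has a filtration $L$ with graded pieces $\Omega^s\otimes\Omega_X^{p-s}$. The first differential of the associated spectral sequence is
$$\theta:\Omega^s\otimes H^{p-s,q}(X)\to\Omega^{s+1}\otimes H^{p-s-1,q+1}(X),$$
see [21], Ch. 5, or [22], §1.1. If $[Z]$ lies in $L^s$, a lift to the cohomology of $L^s$ defines an element
$$\delta_s(Z)\in\Omega^s\otimes H^{p-s,p}(X)\quad\text{with}\quad\theta\,\delta_s(Z)=0.\tag{1.1.1}$$
Cycle classes and $L$ are compatible with products, pull-backs, and push-forwards along smooth projections over $U$. Hence the representatives (1.1.1) can be multiplied, and a family of correspondences acts on them through its class on the fibre.

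If $Z$ is homologically trivial on the fibres, then $[Z]\in L^1$. Let $\nu:U\to H^{2p-1}(X,\mathbf C)$ be a local holomorphic lift of its normal function. Then
$$\partial_u\nu\in F^{p-1},\qquad\delta_1(Z)(u)=\partial_u\nu\bmod F^p,\tag{1.1.2}$$
for a suitable choice of the representative $\delta_1(Z)$; see [21], Ch. 7. Universal nonzero constants are omitted here and below.

Assume moreover that $H^{2p-1}(X)=0$. Then $[Z]\in L^2$, and $\delta_2(Z)$ is well defined modulo $\theta(\Omega^1\otimes H^{p-1,p-1}(X))$.

Let $u,v\in T_tU$ and $\eta\in H^{d-p+2,d-p}(X)$. We call $(u,v,\eta)$ a *test triple* if there are $\eta_1,\eta_2\in H^{d-p+3,d-p-1}(X)$ with
$$\theta_u\eta_1=\theta_v\eta_2=0,\qquad\theta_v\eta_1=\theta_u\eta_2=\eta.\tag{1.1.3}$$
This implies $\theta_u\eta=\theta_v\eta=0$. So the number $\langle\delta_2(Z)(u,v),\eta\rangle$ is independent of the representative.

The next statement is a special case, in dual form, of [22], Theorem 0.1. We include the short proof.

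**1.2. Proposition.** *Assume that $H^{2p-1}(X)=0$, and that $Z_t$ is algebraically trivial for all $t$ in a non-meagre subset of $U$. Then, at every point of some nonempty open subset of $U$, we have*
$$\langle\delta_2(Z)(u,v),\eta\rangle=0\quad\text{for all test triples }(u,v,\eta).$$

*Proof.* By spreading, we may assume $Z=\Gamma_*(c_1-c_0)$. Here $c_0,c_1$ are sections of a family $\mathcal C$ of smooth connected projective curves, and $\Gamma$ is a cycle of codimension $p$ on $\mathcal C\times_U\mathcal X$.

Subtract from $\Gamma$ the cycles $\mathcal C\times_Uc_0^*\Gamma$ and $c_0\times_U\mathrm{pr}_{\mathcal X*}\Gamma$. This does not change $[Z]$, because $c_1-c_0$ has degree zero and the divisor class $c_0^*(c_1-c_0)$ is locally trivial on the base. Since $H^{2p-1}(X)=0$, the new $\Gamma$ is homologically trivial on the fibres.

Let $C$ be the fibre of $\mathcal C$ at $t$. Then $\delta_2(Z)$ is obtained by multiplying $\delta_1(\Gamma)$ by $\delta_1(c_1-c_0)\in\Omega^1\otimes H^{0,1}(C)$ and integrating over $C$. The only component of $\delta_1(\Gamma)$ which contributes is
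$$\gamma\in\Omega^1\otimes H^{1,0}(C)\otimes H^{p-2,p}(X).$$
On $H^1(C)$ the operators $\theta_u$ take values in $H^{0,1}(C)$. So the $H^{1,0}(C)$-component of the equation $\theta\,\delta_1(\Gamma)=0$ says that $\gamma$ is killed by the operator $\theta$ of $X$. Expanding in a basis of $H^{1,0}(C)$, we get
$$\delta_2(Z)=\sum_i\lambda_i\wedge\gamma_i,\qquad\lambda_i\in\Omega^1,\quad\gamma_i\in\Omega^1\otimes H^{p-2,p}(X),\quad\theta\gamma_i=0.$$
The last equation gives $\theta_u\gamma_i(v)=\theta_v\gamma_i(u)$. By (1.1.3),
$$\langle\gamma_i(u),\eta\rangle=-\langle\theta_v\gamma_i(u),\eta_1\rangle=-\langle\theta_u\gamma_i(v),\eta_1\rangle=\langle\gamma_i(v),\theta_u\eta_1\rangle=0.$$
In the same way $\langle\gamma_i(v),\eta\rangle=0$, using $\eta_2$. ∎

## 2. Elliptic curves on K3 surfaces

**2.1. Period domains.** Let $\mathcal S\to B$ be a smooth projective family of K3 surfaces. Let $T$ be a nondegenerate rational sub-variation of $H^2(S_t,\mathbf Q)$ whose complexification contains $H^{2,0}$. Write $(\,,)$ for the intersection form. We consider two cases.

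**(O)** We have $\dim T\ge6$ and $T$ has signature $(2,\dim T-2)$. Set $\tau=T_{\mathbf C}$ and $G=SO(T)$. The period domain $D$ is open in the quadric in $\mathbf P(\tau)$.

**(U)** An imaginary quadratic field $K$ acts on the variation $T$, with $(ax,y)=(x,\bar ay)$. The eigenspace $\tau\subset T_{\mathbf C}$ containing $H^{2,0}$ is then isotropic, and we assume $\dim\tau\ge3$. Set $G=SU(T)$. The period domain $D$ is open in $\mathbf P(\tau)$.

In both cases we assume that the period map to $D$ is étale. We identify a small ball $U\subset B$ with an open subset of $D$, and denote by $\widehat U\subset\tau\setminus\{0\}$ the cone over it.

An isotropic subspace $W\subset\tau$ of dimension $3$ will be called a *plane*. In case (O) with $\dim T=6$ there are two families of such subspaces, and we use only one. The following facts are elementary.

(i) Every isotropic subspace of $\tau$ of dimension $2$ lies in a plane.

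(ii) The pairs $([\omega],W)$, with $[\omega]\in U$ and $W$ a plane containing $\omega$, form a connected complex manifold $\mathrm{Fl}(U)$.

(iii) The stabilizer of $W$ in $G(\mathbf C)$ contains a copy of $SL(W)$ acting naturally on $W$.

Let $\omega\in W\cap\widehat U$. A vector $u\in W$ defines a tangent vector to $U$ at $t=[\omega]$. It also defines a class in $H^{1,1}(S_t)=\omega^\perp/\mathbf C\omega$. We denote both by $u$. Since $W$ is isotropic,
$$\theta_u\omega=u,\qquad\theta_uv=0\qquad(u,v\in W).\tag{2.1.1}$$

**2.2. Potentials.** Let $E$ be an elliptic curve. Choose $0\ne\alpha\in H^{1,0}(E)$ and $b\in H^1(E,\mathbf C)$ with $\langle b,\alpha\rangle=1$. Let $z$ be a family over $U$ of homologically trivial $1$-cycles on $S_t\times E$. Write a lift of its normal function as
$$\nu=\nu_1\otimes\alpha+\nu_2\otimes b,\qquad\nu_i:U\to H^2(S_t,\mathbf C).$$
We call
$$f(\omega):=(\nu_2([\omega]),\omega)$$
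a *potential* of $z$. It is holomorphic and homogeneous of degree $1$ on $\widehat U$.

Pairing $\partial_v\nu\in F^1$ with $\omega\otimes\alpha\in F^3$ gives $(\partial_v\nu_2,\omega)=0$. Thus $\partial_vf=(\nu_2,v)$ on a plane $W$, for $v\in W$. Differentiating again and using (1.1.2), we get
$$f_{uv}:=\partial_u\partial_vf=\langle\delta_1(z)(u),v\otimes\alpha\rangle\qquad(u,v\in W).\tag{2.2.1}$$
We say that $f$ is *curved* if its Hessian (2.2.1) is nonzero at some point of $\mathrm{Fl}(U)$. By (ii), this property is preserved when $U$ is shrunk.

**2.3. Proposition.** *Let $E$ be any elliptic curve. After shrinking $U$, there is a family of homologically trivial $1$-cycles on $S_t\times E$ with a curved potential.*

*Proof.* By [5], Theorem A, every projective K3 surface over an algebraically closed field of characteristic zero carries a non-isotrivial family of integral curves of geometric genus $1$. Apply this to the geometric generic fibre of $\mathcal S$. We get a smooth morphism $P\to B$ of relative dimension $1$, an elliptic scheme $\mathcal E\to P$, and a morphism $\varphi:\mathcal E\to\mathcal S$ over $B$. Shrinking $P$, we may assume that the $j$-invariant avoids $0$ and $1728$ and defines an étale map $P\to B\times\mathbf A^1$. We may also assume that each component of each surface $\mathcal E_t$ dominates $S_t$.

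Shrinking $U$, choose an open set $U\times\Delta\subset P$, where the coordinate $\sigma$ on the disk $\Delta$ is a period of the elliptic curve. Thus $\sigma$ is a function of $j$, and $H^{1,0}(E_\sigma)$ is spanned by $\alpha=a+\sigma b$, where $a,b$ is a flat integral basis with $\langle b,a\rangle=1$. The cycle
$$z=\operatorname{graph}(\varphi|_{E_\sigma})-\varphi_*[E_\sigma]\times\{0\}-\{\varphi(0)\}\times E_\sigma$$
on $S_t\times E_\sigma$ is homologically trivial. Define $\nu_1,\nu_2$ and $f(\omega,\sigma)$ as in (2.2).

We first compute $h:=\partial_\sigma^2f$. We have
$$\partial_\sigma\nu=\partial_\sigma\nu_1\otimes\alpha+(\nu_1+\partial_\sigma\nu_2)\otimes b.$$
This is orthogonal to $\omega\otimes\alpha$, so $\partial_\sigma f=-(\nu_1,\omega)$. Hence
$$h=-(\partial_\sigma\nu_1,\omega)=\langle\delta_1(z)(\partial_\sigma),\omega\otimes b\rangle.$$
For fixed $t$, the total space of the family is $S_t\times\mathcal E_t$. The last expression is then the Künneth component of $[z]$ in $H^2(S_t,\mathcal O)\otimes H^0(\mathcal E_t,\Omega^2)$, evaluated on $\omega$ and written in the basis $d\sigma\wedge\alpha$. This component is the action of the correspondence $z$ on holomorphic $2$-forms. The two correction terms in $z$ act trivially: one is supported over a divisor of $\mathcal E_t$, and the other factors through the curve $P_t$. Therefore
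$$\varphi^*\omega=h\,d\sigma\wedge\alpha\quad\text{on }\mathcal E_t.\tag{2.3.1}$$

In particular $h\ne0$. Fix $\sigma_0$ such that $h_0:=h(\cdot,\sigma_0)\ne0$. Let $B'$ be a connected étale cover of the component of $\{j=j(\sigma_0)\}\subset P$ containing $U\times\{\sigma_0\}$, chosen so that $\mathcal E$ is constant on $B'$. By (2.3.1), $h_0$ extends to an algebraic section of $(H^{2,0})^\vee$ on $B'$.

The $\sigma$ for which $E_\sigma$ is isogenous to $E$ are dense in $\Delta$. Suppose that $f(\cdot,\sigma)$ is curved for none of them. By continuity its Hessian vanishes on all planes for every $\sigma$. The same then holds for $h_0$. We claim that
$$h_0(\omega)=(\lambda,\omega)\quad\text{for some }\lambda\in\bar\tau.\tag{2.3.2}$$

In case (U) this is clear, since $\bar\tau$ is dual to $\tau$. In case (O), use local coordinates $\omega=(1,t_1,\dots,t_m,-\frac12\sum t_i^2)$ on the quadric. By (i), the Hessian of $h_0$ in these coordinates vanishes on the null cone. So $\partial_i\partial_jh_0=c\,\delta_{ij}$ for some function $c$. Taking $j\ne i$, we get $\partial_ic=\partial_j\partial_i\partial_jh_0=0$. Thus $c$ is constant, which gives (2.3.2).

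The section $h_0$ is single-valued on $B'$, and $\widehat U$ spans $\tau$. Hence $\lambda$ is invariant under the monodromy of $B'$. By the theorem of the fixed part [8], the invariants in $T$ form a constant sub-Hodge structure. This has type $(1,1)$, since the period map is not constant. So $h_0=0$, a contradiction.

Thus $f(\cdot,\sigma)$ is curved for some $\sigma$ with $E_\sigma$ isogenous to $E$. Restrict $z$ to $\{j=j(\sigma)\}$, trivialize $\mathcal E$ on an étale cover, and push forward by an isogeny. This multiplies the potential by a nonzero constant. ∎

**2.4. Lemma.** *Let $z$ be a family over $U$ with potential $f$. Let $g\in G(\mathbf Q)$, and let $U_1\subset U$ be a nonempty open set with $gU_1\subset U$. Then, over some nonempty open subset of $U_1$, there is a family $z^g$ with potential $f\circ g$.*

*Proof.* Extend $g$ by the identity on $T^\perp$. It gives Hodge isometries $H^2(S_t,\mathbf Q)\to H^2(S_{gt},\mathbf Q)$. The set of pairs $(t,gt)$ is locally the Hodge locus of the class $g$ in $B\times B$, and this locus is algebraic [4]. So $S_{gt}$ and $z_{gt}$ form families in the sense of (1.1), after shrinking $U_1$.

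Rational Hodge isometries between projective K3 surfaces are algebraic [3], [13]. By spreading, $g^{-1}$ is induced by a family of correspondences. Let $z^g_t$ be the image of $z_{gt}$. Its normal function lifts to $(g^{-1}\otimes1)\nu(gt)$, and $(g^{-1}\nu_2(gt),\omega)=f(g\omega)$. ∎

## 3. Exterior products

**3.1. Mixed discriminants.** Let $f,f'$ be holomorphic and homogeneous of degree $1$ on $\widehat U$. For a basis $\omega,u,v$ of a plane $W$ with $\omega\in\widehat U$, set
$$\Phi(f,f')(\omega,u,v):=\bigl(f_{uu}f'_{vv}-2f_{uv}f'_{uv}+f_{vv}f'_{uu}\bigr)(\omega).\tag{3.1.1}$$
By Euler's identity, the two Hessians at $\omega$ are quadratic forms on $W/\mathbf C\omega$, and (3.1.1) is their mixed discriminant. So $\Phi(f,f')$ is a holomorphic section of a line bundle on $\mathrm{Fl}(U)$. On a fixed plane with a volume form, we have
$$\Phi(f,f')=\det(\omega,u,v)^2\,\psi(\omega),\quad\text{with }\psi\text{ homogeneous of degree }-4.\tag{3.1.2}$$

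Fix a ball $U_0$ relatively compact in $U$. Fix also a connected neighbourhood $N$ of $1$ in $G(\mathbf C)$ with $N\cdot U_0\subset U$.

**3.2. Lemma.** *If $f$ and $f'$ are curved, then the sections $\Phi(f\circ g,f'\circ g')$ on $\mathrm{Fl}(U_0)$, for $g,g'\in N\cap G(\mathbf Q)$, span an infinite-dimensional complex vector space.*

*Proof.* Suppose that the span $\mathcal V$ is finite-dimensional. The condition $\Phi(f\circ g,f'\circ g')\in\mathcal V$ defines a closed analytic subset of $N\times N$. Since $G(\mathbf Q)$ is dense in $G(\mathbf R)$, this subset contains the real points near $(1,1)$. Hence it is all of $N\times N$.

By (ii), there is a point $([\omega_0],W)\in\mathrm{Fl}(U_0)$ at which both Hessians are nonzero. Choose a subgroup $SL_2\subset SL(W)$ fixing $\omega_0$ and acting naturally on $W/\mathbf C\omega_0$. It acts irreducibly on the quadratic forms on $W/\mathbf C\omega_0$, and the mixed discriminant is a nondegenerate pairing on these forms. So there is $g_0$ in this subgroup, arbitrarily close to $1$, for which the function $\psi$ attached to $(f\circ g_0,f')$ by (3.1.2) is nonzero at $\omega_0$.

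For $g\in SL(W)$ near $1$, the function attached to $(f\circ g_0g,f'\circ g)$ is $\psi\circ g$. By (iii), all these functions lie in one finite-dimensional space. Hence the germ of $\psi$ at $\omega_0$ generates a nonzero finite-dimensional $\mathfrak{sl}(W)$-module of germs, all homogeneous of degree $-4$.

Choose coordinates $x_1,x_2,x_3$ on $W$ with $x_1(\omega_0)\ne0$. On this module, $x_1\partial_2$ and $x_1\partial_3$ are commuting nilpotent operators. They have a common null vector, which must be a multiple of $x_1^{-4}$. But the germs $(x_2\partial_1)^ix_1^{-4}$, for $i\ge0$, are linearly independent. This is a contradiction. ∎

**3.3. Theorem.** *Let $\mathcal S\to B$ be as in (2.1), and let $E,E'$ be elliptic curves with nonzero holomorphic forms $\alpha,\alpha'$. Let $\mathcal Y\to B$ be a smooth projective family of relative dimension $2k+2$ whose fibres have no odd cohomology. Assume the following.*

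(a) *There is a flat section $\xi$ of $H^{2k+2}(Y_t,\mathbf C)$ over $U$ which has type $(k+2,k)$ at every point.*

(b) *For each $t\in U$, some algebraic correspondence induces a map $H^{2k+2}(Y_t)\to H^2(E\times E')$ sending $\xi$ to a nonzero multiple of $\alpha\otimes\alpha'$.*

*Then $\operatorname{Griff}^{k+4}(S_t\times S_t\times Y_t)$ is infinite-dimensional for very general $t\in B$.*

*Proof.* Set $X_t=S_t\times S_t\times Y_t$. Shrinking $U$, we may assume by spreading that the maps in (b) are the transposes $\Theta^*$ of a family $\Theta$ of correspondences from $E\times E'$ to $Y_t$. Then $\Theta^*\xi=c\,\alpha\otimes\alpha'$ for a constant $c\ne0$.

By Proposition (2.3), after shrinking $U$ again, there are families $z$ on $S_t\times E$ and $z'$ on $S_t\times E'$ with curved potentials $f,f'$. Take $U_0$ and $N$ as in (3.1). For $g,g'\in N\cap G(\mathbf Q)$, set
$$Z(g,g'):=(\mathrm{id}_{S\times S}\times\Theta)_*\bigl(z^g\times z'^{\,g'}\bigr).$$
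These are homologically trivial cycles of codimension $k+4$ on $X_t$. By Lemma (2.4), any finite number of them are defined over a common open subset of $U_0$.

Let $\omega,u,v$ be a basis of a plane, with $t=[\omega]$. Write $x\wedge y=x\otimes y-y\otimes x$, and set
$$\eta=(u\wedge v)\otimes\xi,\qquad\eta_1=(u\wedge\omega)\otimes\xi,\qquad\eta_2=(\omega\wedge v)\otimes\xi.\tag{3.3.1}$$
By (a) we have $\theta_u\xi=\theta_v\xi=0$. Together with (2.1.1), this gives (1.1.3). So $(u,v,\eta)$ is a test triple.

By multiplicativity, we may take
$$\delta_2(z\times z')(u,v)=\delta_1(z)(u)\otimes\delta_1(z')(v)-\delta_1(z)(v)\otimes\delta_1(z')(u),$$
and similarly for the translates. Pair this with $(u\wedge v)\otimes\Theta^*\xi$ and use (2.2.1). We get
$$\langle\delta_2(Z(g,g'))(u,v),\eta\rangle=c\,\Phi(f\circ g,f'\circ g')(\omega,u,v).\tag{3.3.2}$$

Let $k_0\subset\mathbf C$ be a countable algebraically closed field of definition of $B$, $\mathcal S$ and $\mathcal Y$. The points of $B$ which are generic over $k_0$ are conjugate under $\operatorname{Aut}(\mathbf C/k_0)$. Such conjugation preserves algebraic equivalence, and also homological equivalence, by comparison with étale cohomology. So $\operatorname{Griff}^{k+4}(X_t)$ has the same dimension $e$ at all these points.

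Suppose that $e$ is finite. By Lemma (3.2), choose $e+1$ pairs $(g_i,g'_i)$ for which the sections $\Phi_i=\Phi(f\circ g_i,f'\circ g'_i)$ are linearly independent. At each generic $t$ in their common domain, the cycles $Z(g_i,g'_i)_t$ satisfy a nontrivial rational relation modulo algebraic equivalence. By Baire's theorem one relation, with coefficients $n_i$, holds on a non-meagre set.

By Proposition (1.2) and (3.3.2), the section $\sum n_i\Phi_i$ vanishes over a nonempty open subset of $U_0$. It therefore vanishes on the connected manifold $\mathrm{Fl}(U_0)$. This contradicts the independence of the $\Phi_i$. ∎

**3.4. Proof of Theorem 1.** Let $M$ be the polarizing lattice. Take a family of $M$-polarized K3 surfaces whose base is étale over the given component of the moduli stack, and set $T=M^\perp\otimes\mathbf Q$. This is case (O), since $M$ has rank at most $16$.

Let $S_0$ be the Kummer surface of $E\times E'$. Apply Theorem (3.3) with $k=0$ and $Y_t=S_0$. Here $\xi$ is the holomorphic $2$-form of $S_0$, and the correspondence is the graph of the rational map $E\times E'\dashrightarrow S_0$. ∎

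## 4. Hilbert schemes

**4.1. Construction.** Let $S$ be as in Theorem 2, and set $l=r-2$. Consider the smooth connected projective curves
$$C:\ w^6=\prod_j(s-a_j)^{m_j},\qquad E:\ y_0^2=x_0^3+1.$$
The substitution $(x,y)=(w^2x_0,w^3y_0)$ makes $S$ birational to $(C\times E)/\mu_6$. Pull-back identifies a sub-Hodge structure $T\subset H^2(S,\mathbf Q)$ with $(H^1(C)\otimes H^1(E))^{\mu_6}$. The field $K=\mathbf Q(\sqrt{-3})$ acts on $T$ through $E$.

Let $V\subset H^1(C,\mathbf C)$ be the $\mu_6$-eigenspace containing $ds/w$. Then $\tau=V\otimes\alpha$. Fix three of the $a_j$, and let the others vary in the configuration space $B$. By [9], §§2–3, we have $\dim V=l$ and $V^{1,0}=\mathbf C\,ds/w$, and the period map from $B$ to $\mathbf P(V)$ is étale. So we are in case (U).

Let $\xi$ be a generator of the line
$$\textstyle\bigwedge^l\tau\subset H^2(S,\mathbf C)^{\otimes l}\subset H^{2l}(S^l,\mathbf C).$$
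It is flat over $U$ and has type $(l+1,l-1)$.

**4.2. Lemma.** *Some algebraic correspondence induces a map $H^{2l}(S^l)\to H^2(E\times E)$ sending $\xi$ to a nonzero multiple of $\alpha\otimes\alpha$.*

*Proof.* The classes $\xi,\bar\xi$ span the complexification of an irreducible rational Hodge structure $\Lambda$ of rank $2$ with multiplication by $K$. Up to a Tate twist, $\Lambda$ is isomorphic to the transcendental part of $H^2(E\times E,\mathbf Q)$. Polarizable Hodge structures are semisimple, and Hodge classes on powers of $E$ are algebraic [19]. So it suffices to find a correspondence from $S^l$ to some power of $E$ which does not kill $\xi$.

The pull-back of $\xi$ to $C^l\times E^l$ is $\kappa\otimes\alpha^{\otimes l}$, where $\kappa$ generates $\bigwedge^lV\subset H^1(C,\mathbf C)^{\otimes l}$. It is thus enough to find a correspondence from $C^l$ to a power of $E$ which does not kill $\kappa$. Since $V$ lies in odd degree, $\kappa$ is invariant under
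$$H:=\operatorname{Ker}(\mu_6^l\xrightarrow{\rm product}\mu_6)\rtimes\mathfrak S_l.$$
So $\kappa$ comes from the normal variety $Q=C^l/H$.

Identify $\operatorname{Sym}^l\mathbf P^1$ with the projective space $\mathbf P^l$ of polynomials $q(s)=q_ls^l+\dots+q_0$. Then $Q$ is finite over $\mathbf P^l$. Its function field is generated over that of $\mathbf P^l$ by $w_1\cdots w_l$, and
$$(w_1\cdots w_l)^6=q_l^{-12}\prod_jq(a_j)^{m_j}.$$
The $l+2$ linear forms $q(a_j)$ satisfy exactly one linear relation $\sum c_jq(a_j)=0$, and all $c_j$ are nonzero. The Fermat sextic
$$\Xi^l:\ \sum_jc_jy_j^6=0\quad\text{in }\mathbf P^{l+1}$$
is finite over $\mathbf P^l$, by $q(a_j)=y_j^6$. Its function field contains the required sixth root $q_l^{-2}\prod y_j^{m_j}$. So there is a finite surjection $\Xi^l\to Q$.

Since $Q$ is a quotient of a smooth variety by a finite group, the map $H^l(Q,\mathbf Q)\to H^l(\Xi^l,\mathbf Q)$ is injective. For the same reason, its composition with the push-forward from $C^l$ is induced by an algebraic correspondence. This correspondence does not kill $\kappa$.

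By [18], the blow-up of $\Xi^{l-1}\times\Xi^1$ along $\Xi^{l-2}\times\Xi^0$ maps onto $\Xi^l$. By induction, algebraic correspondences embed $H^*(\Xi^l)$ in a sum of cohomology groups of powers of the Fermat curve $\Xi^1$. Under $\mu_6^2$, the space $H^1(\Xi^1,\mathbf C)$ is a sum of distinct characters of order $3$ or $6$. Hence $H^1(\Xi^1,\mathbf Q)$ is a sum of Hodge structures of rank $2$ with multiplication by $K$, and the Jacobian of $\Xi^1$ is isogenous to $E^{10}$. This provides the correspondence we need. ∎

**4.3. Proof of Theorem 2.** By Lemma (4.2), Theorem (3.3) applies with $Y_t=S_t^{\,l}$, $k=r-3$ and $E'=E$. So $\operatorname{Griff}^{r+1}(S^r)$ is infinite-dimensional.

Let $\varepsilon\in\mathbf Q[\mathfrak S_r]$ be the central idempotent of the partition $\lambda=(2,2,1^{r-4})$. View the class $\eta=(u\wedge v)\otimes\xi$ of (3.3.1) in $\tau^{\otimes r}$, using the Hodge decomposition. It is a highest weight vector of weight $\lambda$ for $GL(\tau)$, with respect to a basis beginning with $u,v$. By Schur–Weyl duality, $\varepsilon\eta=\eta$.

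Since $\varepsilon$ is self-adjoint, (3.3.2) also holds for the cycles $\varepsilon Z(g,g')$. The proof of Theorem (3.3) then shows that $\varepsilon\operatorname{Griff}^{r+1}(S^r)$ is infinite-dimensional. The irreducible representation attached to $\lambda$ has a nonzero vector fixed by the Young subgroup $\mathfrak S_2\times\mathfrak S_2$. Writing $S^{(a)}$ for the symmetric power, we conclude that
$$\dim\operatorname{Griff}^{r+1}\bigl(S^{(2)}\times S^{(2)}\times S^{r-4}\bigr)=\infty.\tag{4.3.1}$$

By [7], the Chow motive of $S^{[n]}$ is a direct sum of Tate twists of the motives of $\prod_iS^{(n_i)}$, one for each partition $1^{n_1}2^{n_2}\cdots$ of $n$. Take
$$n_1=n-1-\tbinom{r-1}2\ge2,\qquad n_2=2,\qquad n_3=\dots=n_{r-2}=1.$$
The unit motive is a summand of the motive of $S$. So the motive of $S^{(2)}$ is a summand of that of $S^{(n_1)}$. Hence the group in (4.3.1) is a direct summand of a Griffiths group of $S^{[n]}$.

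For the last assertion take $r=5$, for instance with multiplicities $(1,2,3,3,3)$. The bound on $n$ is then $9$, and $T$ has signature $(2,4)$. Let $L$ be the rational primitive cohomology for the given polarization degree; it has signature $(2,19)$. By the Hasse–Minkowski theorem, $T$ embeds isometrically in $L$. The $O(L)(\mathbf Q)$-orbit of the period of $S$ is dense in the period domain of $L$.

By Witt's theorem, a polarized K3 surface $S'$ with period in this orbit has $H^2(S',\mathbf Q)$ Hodge isometric to $H^2(S,\mathbf Q)$. By [13], Theorem 0.2, $S$ and $S'$ then have isomorphic Chow motives. By [7], so do $S^{[n]}$ and $S'^{[n]}$. ∎

**4.4. Remarks.** (i) For a very general $S$ of Picard number one, the Hodge structure $T^{\otimes l}$ has no constant part of type $(l+1,l-1)$. So Theorem (3.3) does not apply with $Y_t$ a power of $S$, and we obtain nothing about $S^n$ or $S^{[n]}$ in this case. The fourfolds $S\times S'$ and $S^{[2]}$ are not covered either.

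(ii) The Hodge conjecture for products of K3 surfaces is announced in [17]. It would give the conclusion of Lemma (4.2) for every family of type (U), with $E$ an elliptic curve with multiplication by $K$. The first part of Theorem 2 would then hold for all these families, with $r=\dim\tau+2$. We have not used [17].

## References

[1] A. Albano and A. Collino, On the Griffiths group of the cubic sevenfold, Math. Ann. 299 (1994), 715–726.

[2] F. Bardelli, Curves of genus three on a general abelian threefold and the non-finite generation of the Griffiths group, Lect. Notes in Math. 1399, Springer, 1989, pp. 10–26.

[3] N. Buskin, Every rational Hodge isometry between two K3 surfaces is algebraic, J. reine angew. Math. 755 (2019), 127–150.

[4] E. Cattani, P. Deligne and A. Kaplan, On the locus of Hodge classes, J. Amer. Math. Soc. 8 (1995), 483–506.

[5] X. Chen and F. Gounelas, Curves of maximal moduli on K3 surfaces, Forum Math. Sigma 10 (2022), e36.

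[6] H. Clemens, Homological equivalence, modulo algebraic equivalence, is not finitely generated, Publ. Math. IHES 58 (1983), 19–38.

[7] M. de Cataldo and L. Migliorini, The Chow groups and the motive of the Hilbert scheme of points on a surface, J. Algebra 251 (2002), 824–848.

[8] P. Deligne, Théorie de Hodge II, Publ. Math. IHES 40 (1971), 5–57.

[9] P. Deligne and G. D. Mostow, Monodromy of hypergeometric functions and non-lattice integral monodromy, Publ. Math. IHES 63 (1986), 5–89.

[10] N. Fakhruddin, Algebraic cycles on generic Abelian varieties, Compositio Math. 100 (1996), 101–119.

[11] D. Favero, A. Iliev and L. Katzarkov, On the Griffiths groups of Fano manifolds of Calabi–Yau Hodge type (arXiv:1212.2608).

[12] P. Griffiths, On the periods of certain rational integrals I, II, Ann. of Math. 90 (1969), 460–541.

[13] D. Huybrechts, Motives of isogenous K3 surfaces, Comment. Math. Helv. 94 (2019), 445–458.

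[14] B. Kahn, Albanese kernels and Griffiths groups (with an appendix by Y. André), Tunisian J. Math. 3 (2021), 589–656.

[15] M. Nori, Cycles on the generic abelian threefold, Proc. Indian Acad. Sci. Math. Sci. 99 (1989), 191–196.

[16] M. Nori, Algebraic cycles and Hodge theoretic connectivity, Invent. Math. 111 (1993), 349–373.

[17] OpenAI, The rational Hodge conjecture for products of K3 surfaces (preprint, 2026).

[18] T. Shioda and T. Katsura, On Fermat varieties, Tôhoku Math. J. 31 (1979), 97–115.

[19] J. Tate, Algebraic cycles and poles of zeta functions, in Arithmetical Algebraic Geometry, Harper and Row, 1965, pp. 93–110.

[20] C. Voisin, The Griffiths group of a general Calabi–Yau threefold is not finitely generated, Duke Math. J. 102 (2000), 151–186.

[21] C. Voisin, Hodge Theory and Complex Algebraic Geometry II, Cambridge University Press, 2003.

[22] C. Voisin, Infinitesimal invariants for cycles modulo algebraic equivalence and 1-cycles on Jacobians, Algebr. Geom. 1 (2014), 140–165.
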